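\documentclass[pra,aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\title{Smooth disorder raises the critical temperature
from the BCS to the BEC regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how weak, spatially smooth disorder shifts the critical
temperature $T_c$ of a three-dimensional $s$-wave Fermi superfluid,
without approximating the interaction between fermions. We combine a
thermodynamic identity for the critical line with the operator product
expansion at the XY fixed point. When the correlation length $\ell$ of
the disorder is large compared with the Ginzburg length, $T_c$ at fixed
density increases at every coupling, including unitarity. For disorder
of amplitude $V_0$, the increase is proportional to $V_0^2\ell^{1/\nu}$,
with $1/\nu\approx1.49$, times the static density response of the clean
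gas. The numerical prefactor is universal and follows from conformal
bootstrap data. In the BEC limit we also obtain the shift in closed form
for $\ell$ below the Ginzburg length, and find that it turns from
negative to positive at $k_F\ell\approx2.2$. The suppression of $T_c$
found in earlier theories of the crossover therefore does not extend to
weak smooth disorder. The results hold to first order in the disorder
variance and rest on the standard scaling theory of the transition.
\end{abstract}

\maketitle

\section{Introduction}

In an ultracold Fermi gas, the interaction and a random potential can be
adjusted separately. One can therefore ask how the same disorder acts on
overlapping Cooper pairs, on tightly bound molecules, and on the unitary
gas in between. In the BCS regime the usual answer is Anderson's
theorem~\cite{anderson}, which leaves $T_c$ unchanged as long as the
order parameter is uniform. For a dilute Bose gas, Lopatin and
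Vinokur~\cite{lopatin} found that white-noise disorder lowers $T_c$, a
problem that Zobay revisited with an approximate renormalization
group~\cite{zobay}.

Han and S\'a de Melo~\cite{han} connected the two regimes using Gaussian
pairing fluctuations and a local density approximation. They found that
disorder lowers $T_c$, most strongly on the BEC side and least near
unitarity. Palestini and Strinati~\cite{palestini} classified the
lowest-order impurity diagrams of the $t$-matrix approximation for
short-range disorder, and obtained an increase on the BCS side and a
decrease on the BEC side. Related work covers the ground
state~\cite{orso} and the attractive Hubbard model~\cite{kuchinskii}.
These theories of the crossover have no small parameter near unitarity.
They also omit the XY critical fluctuations, although the critical
region there has a width of order $T_c$~\cite{debelhoir}.

An enhancement of $T_c$ by slow spatial variations is known in two
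situations. One is mean-field theory~\cite{larkin,martin}, where the
gain must still be weighed against phase fluctuations~\cite{martin}. The
other is strong disorder of very long range, for which Pilati
\emph{et al.}~\cite{pilati} located the transition of a Bose gas by a
percolation argument. To our knowledge, neither the sign nor the size of
the weak-disorder shift has been obtained in a controlled way for a
strongly interacting Fermi gas.

Here we calculate this shift for smooth disorder, using the inverse
correlation length of the disorder as the small parameter. We obtain
three results. First, $T_c$ at fixed density rises at every coupling
once the correlation length is large compared with the Ginzburg length.
The leading shift, Eqs.~(\ref{main}) and (\ref{mainG}), is
asymptotically exact and involves only universal numbers and measurable
properties of the clean gas. Second, the accompanying shift of the
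critical chemical potential takes a universal form, Eq.~(\ref{univ}),
which gives a simple law for the unitary gas. Third, in the BEC limit
the slope of $T_c$ changes sign well before this asymptotic regime, at
$k_F\ell\approx2.2$. For the disorder correlator of Ref.~\cite{han}, the
slope $-25.8$ quoted there is replaced by the function in
Eq.~(\ref{bec}), which reaches $+11.2$.

Section~\ref{sec:H} defines the model. Section~\ref{sec:p} states our
assumptions and expresses the shift of the critical line through the
response of the clean gas. Section~\ref{sec:Tc} derives the result for
smooth disorder, and Sec.~\ref{sec:U} applies it at unitarity.
Section~\ref{sec:BEC} treats the BEC limit. Section~\ref{sec:range}
discusses the range of validity and other random potentials, and
Sec.~\ref{sec:end} concludes.

\section{Hamiltonian}
\label{sec:H}

We consider two equally populated hyperfine states, with
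$\hbar=k_B=1$, $\beta=1/T$, and Hamiltonian density
\begin{equation}
{\cal H}=\sum_\sigma\psi_\sigma^\dagger
\Big[-\frac{\nabla^2}{2m}-\mu+V({\bf x})\Big]\psi_\sigma
-g\,\psi_\uparrow^\dagger\psi_\downarrow^\dagger
\psi_\downarrow\psi_\uparrow .
\end{equation}
The contact interaction has an arbitrary scattering length $a_s$. The
density is $n=k_F^3/3\pi^2$, and $\epsilon_F=k_F^2/2m$.

The potential $V$ is a Gaussian random field whose mean has been
absorbed into $\mu$. Its covariance
$W({\bf x})=\overline{V({\bf x})V(0)}$ has a fixed shape, range $\ell$
and strength $\kappa$, and decays rapidly at large distances. For
numerical coefficients we use the impurity correlator of
Ref.~\cite{han},
\begin{equation}
W({\bf x})=V_0^2\,e^{-x^2/2\ell^2},\qquad
\kappa=(2\pi)^{3/2}\ell^3V_0^2 .
\label{W}
\end{equation}
With the disorder parameter $\eta=\kappa n/\epsilon_F^2$ of that work,
we write
\begin{equation}
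T_c(\eta)=T_c(0)\,[1+s\,\eta+\dots]
\end{equation}
at fixed $n$, $a_s$ and $\ell$. Our aim is the slope $s$.

\section{Thermodynamic potential in the presence of disorder}
\label{sec:p}

We work with the pressure $p$, which is minus the thermodynamic
potential per volume, at fixed $T>0$. Expanding the logarithm of the
partition function to second order in $V$ and averaging gives
$\bar p=p+p_1+O(\kappa^2)$, where
\begin{align}
p_1(\mu)&=\frac12\int d^3x\;W({\bf x})\,\chi({\bf x};\mu),
\label{p1}\\
\chi({\bf x};\mu)&=\beta\,
\langle\rho_0({\bf x})\rho_0(0)\rangle_{\rm conn}.
\label{chi}
\end{align}
Here $\rho_0=T\int_0^\beta d\tau\,\rho$ is the density averaged over
imaginary time, so $\chi$ is the exact static response of the clean
interacting gas. Its Fourier transform is positive, being $\beta$ times
a variance.

To extract the transition from Eq.~(\ref{p1}) we make two assumptions.
Both are standard in the theory of critical phenomena, but neither is a
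mathematical theorem for this Hamiltonian.

(A) The clean transition is continuous and is described by the
three-dimensional O(2) conformal field theory. The superfluid is reached
by raising $\mu$ at fixed $T$, or by lowering $T$ at fixed $n$. In
particular, $\partial T_c/\partial n>0$.

(B) Renormalization group scaling~\cite{wegner} and the operator product
expansion hold near this fixed point.

The only relevant U(1)-invariant operator is the energy operator $\cE$.
Its dimension is $\Delta=1.51136(22)$~\cite{chester}, so that
\begin{gather}
1/\nu=3-\Delta=1.4886,\qquad
\omega_d\equiv2\Delta-3=0.0227,\nonumber\\
\alpha=-\nu\omega_d=-0.0153 .
\end{gather}
The leading correction exponent of the clean system is
$\omega=0.789(4)$~\cite{hasenbusch19}. Since the specific heat exponent
$\alpha$ is negative, disorder is irrelevant by the Harris
criterion~\cite{harris}. On the normal side of the transition, (B) then
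gives
\begin{equation}
\bar p=p_{\rm reg}(\mu,\kappa)
+|h|^{2-\alpha}f\big(u_d|h|^{-\alpha},\,u|h|^{\omega\nu},\dots\big).
\label{scaling}
\end{equation}
The regular part and the scaling fields $h,u_d,u,\dots$ are smooth in
$\mu$ and $\kappa$, and $h$ vanishes on the critical line.

Let $\mu_c$ and $n_c$ be the clean critical values, let $\delta\mu_c$
and $\delta n_c$ be their shifts to first order in $\kappa$ at fixed
$T$, and put $t=\mu-\mu_c<0$. The condition $h=0$ implies
$\kappa\,\partial_\kappa h=-\delta\mu_c\,\partial_\mu h+O(t)$. We now
differentiate Eq.~(\ref{scaling}) at $\kappa=0$, keeping $t\neq0$. The
derivatives acting on the irrelevant fields are $O(|t|^{2-\alpha})$, and
therefore
\begin{equation}
p_1=\kappa\,\partial_\kappa p_{\rm reg}
-\delta\mu_c\,\partial_\mu p_{\rm sing}+O(|t|^{2-\alpha}),
\label{step}
\end{equation}
where $p_{\rm sing}$ is the last term of Eq.~(\ref{scaling}). The
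density of the clean gas satisfies
\begin{equation}
\partial_\mu p_{\rm sing}=n-n_c-\chi_0t+O(t^2).
\label{nsing}
\end{equation}
The constant $\chi_0=\partial_\mu^2p_{\rm reg}$ is the value of
$\partial n/\partial\mu$ at the transition, which is finite because
$\alpha<0$. On the critical line the singular part of the density
vanishes, so
$\delta n_c=\kappa\,\partial_\kappa\partial_\mu p_{\rm reg}
+\chi_0\,\delta\mu_c$. Expanding the first term of Eq.~(\ref{step}) in
$t$ and collecting terms, we find
\begin{equation}
p_1={\rm const}+\delta n_c\,t-\delta\mu_c\,(n-n_c)+O(t^2).
\label{pippard}
\end{equation}
This decomposition is unique, because $n-n_c$ contains a term
$|t|^{1-\alpha}$ with $1<1-\alpha<2$. The same derivation applies to any
other perturbation that preserves the universality class.
Equation~(\ref{pippard}) is a relation of the type introduced by Pippard
for the $\lambda$ line of helium~\cite{pippard}.

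At fixed separation, the response has an expansion of the same form, as
first recognized for critical correlations by Fisher and
Langer~\cite{fisher}:
\begin{equation}
\chi({\bf x};\mu)=\chi_c(x)+P(x)\,t+B(x)\,(n-n_c)+O(t^2).
\label{FL}
\end{equation}
Comparison of Eqs.~(\ref{p1}), (\ref{pippard}) and (\ref{FL}) yields
\begin{equation}
\delta\mu_c=-\frac12\int d^3x\,WB,\qquad
\delta n_c=\frac12\int d^3x\,WP .
\label{shifts}
\end{equation}
The shift of the critical temperature at fixed density is then
\begin{equation}
\delta T_c=-\frac{\partial T_c}{\partial n}\,\delta n_c .
\label{dT}
\end{equation}
It remains to calculate $B$ and $P$ at distances of order $\ell$.

\section{The critical temperature in the presence of smooth disorder}
\label{sec:Tc}

Let $\xi_G$ be the Ginzburg length, beyond which correlations at the
transition have the XY form. In this section $\ell\gg\xi_G$. At such
distances the density operator is
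\begin{equation}
\rho_0=n_c+\chi_0t+Z\,\cE+\dots,
\label{rho}
\end{equation}
and a nonzero $t$ multiplies the statistical weight of the critical
theory by $\exp(h\int d^3x\,\cE)$, with $h=\beta Zt$. By
Eq.~(\ref{nsing}), $\langle\cE\rangle$ is a pure power
$|h|^{1-\alpha}$, the term linear in $t$ having been assigned to
$\chi_0$. We normalize $\cE$ so that at $h=0$
\begin{equation}
\langle\cE_1\cE_2\rangle=\frac1{x_{12}^{2\Delta}},\qquad
\langle\cE_1\cE_2\cE_3\rangle=\frac{C}{(x_{12}x_{23}x_{13})^{\Delta}} .
\label{cft}
\end{equation}

The sign of $C$ decides the sign of the effect. We choose $\cE$ so that
$h>0$ is the superfluid side, and then $Z>0$ by (A). The operator that
drives ordering is positively correlated with the order-parameter
bilinear, as Ginibre's inequality shows for the XY
model~\cite{ginibre}. Hence the three-point coefficient of $\cE$ with
two order parameters is positive. This is the convention of Chester
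\emph{et al.}~\cite{chester}, who find $0.687126(27)$ for that
coefficient, and
\begin{equation}
C=0.830914(32).
\end{equation}

For separations much smaller than the correlation length $\xi$ of the
gas, we use the operator product expansion away from
criticality~\cite{zamolodchikov,caselle}. Its coefficients are regular
in $h$, and all singularities reside in expectation values. This gives
\begin{align}
\langle\cE({\bf x})\cE(0)\rangle_{\rm conn}
={}&x^{-2\Delta}+Cx^{-\Delta}\langle\cE\rangle\nonumber\\
&+h\!\int\! d^3y\,\langle\cE({\bf x})\cE(0)\cE({\bf y})\rangle_{h=0}
+O(t^2).
\label{ope}
\end{align}
The remainder contains $h^2$, $h\langle\cE\rangle$,
$\langle\cE\rangle^2$ and the expectation values of irrelevant scalars,
all of which vanish at least as fast as $t^2$. The integral converges at
short distances because $\Delta<3$, and at large distances because
$2\Delta>3$. By Eq.~(\ref{cft}) it equals $CI\,x^{-\Delta-\omega_d}$,
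where, for a unit vector ${\bf e}$,
\begin{equation}
I=\int\frac{d^3y}{y^\Delta|{\bf y}-{\bf e}|^\Delta}
=\frac{\pi^{3/2}\,\Gamma^2(\frac{3-\Delta}2)\,\Gamma(\Delta-\frac32)}
{\Gamma^2(\frac\Delta2)\,\Gamma(3-\Delta)} .
\end{equation}
We multiply Eq.~(\ref{ope}) by $\beta Z^2$ and substitute
$Z\langle\cE\rangle=n-n_c-\chi_0t$. Comparison with Eq.~(\ref{FL}) gives
\begin{align}
B(x)&=C\beta Z\,x^{-\Delta},\label{B}\\
P(x)&=-B(x)\,\big[\chi_0-\beta Z^2I\,x^{-\omega_d}\big].
\label{P}
\end{align}

Because $\omega_d$ is small, both terms in the bracket are large and
neither may be dropped. Their difference has a direct meaning. Let
$\tilde\chi_c(q)$ be the Fourier transform of the critical response. It
equals $\chi_0$ at $q=0$, and the tail
$\chi_c(x)=\beta Z^2x^{-2\Delta}$ determines its small-$q$ behavior:
\begin{align}
\tilde\chi_c(q)&=\chi_0-\beta Z^2b\,q^{\omega_d},\label{chiq}\\
b&=\int d^3y\,\frac{1-\cos({\bf e}\cdot{\bf y})}{y^{2\Delta}}
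=\frac{4\pi\Gamma(1-\omega_d)\cos\frac{\pi\omega_d}2}
{\omega_d(1+\omega_d)} .\nonumber
\end{align}
The bracket in Eq.~(\ref{P}) is thus the critical response itself at a
rescaled wave number,
\begin{equation}
P(x)=-B(x)\,\tilde\chi_c(\sigma/x),\qquad
\sigma=(I/b)^{1/\omega_d}.
\label{PB}
\end{equation}
Expanding the gamma functions gives
$\ln\sigma=2-\gamma_E+2\ln2-\pi/2+O(\omega_d^2)$, where $\gamma_E$ is
Euler's constant, so that $\sigma=3.45$.

We now insert Eqs.~(\ref{B}) and (\ref{PB}) into Eq.~(\ref{shifts}), and
define
\begin{equation}
J_r=\int d^3x\,\frac{W({\bf x})}{x^{r}},\qquad
q_*=\sigma\Big(\frac{J_{\Delta+\omega_d}}{J_\Delta}\Big)^{1/\omega_d}.
\end{equation}
For $0<r<3$ the Fourier transform of $x^{-r}$ is positive, and that of a
covariance is nonnegative. Hence $J_r>0$ for any shape of $W$. Moreover,
$J_\Delta\propto W(0)\,\ell^{1/\nu}$ and $q_*\propto1/\ell$. We obtain
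\begin{equation}
\delta\mu_c=-\frac C2\,\beta Z\,J_\Delta,\qquad
\delta n_c=\tilde\chi_c(q_*)\,\delta\mu_c .
\label{mun}
\end{equation}

Two kinds of terms have been left out. Separations $x\lesssim\xi_G$
contribute terms of order $W(0)$ that do not grow with $\ell$, and are
therefore smaller by $(\xi_G/\ell)^{1/\nu}$. Irrelevant operators, and
the omitted terms of Eq.~(\ref{rho}), correct $B$ and $P$ by relative
amounts of order $(\xi_G/x)^\omega$ or less. Since $\omega<1/\nu$,
Eq.~(\ref{dT}) gives our main result,
\begin{equation}
\delta T_c=\frac C2\,\frac{\partial T_c}{\partial n}\,
\tilde\chi_c(q_*)\,\beta Z\,J_\Delta
\Big[1+O\big((\xi_G/\ell)^{\omega}\big)\Big].
\label{main}
\end{equation}
Every factor is positive. Weak, sufficiently smooth disorder therefore
raises the critical temperature at every value of $1/k_Fa_s$. The order
parameter gains more from the favorable regions than it loses in the
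unfavorable ones, and $C>0$ expresses the fact that this remains true
when critical fluctuations are fully included.

For the correlator in Eq.~(\ref{W}),
$J_r=4\pi\,2^{(1-r)/2}\,\Gamma(\frac{3-r}2)\,V_0^2\ell^{3-r}$. This
gives $J_\Delta=12.98\,V_0^2\ell^{1/\nu}$, $q_*=4.26/\ell$, and
\begin{equation}
\delta\mu_c=-5.39\,\beta Z\,V_0^2\,\ell^{1/\nu}.
\label{muG}
\end{equation}
The amplitude $Z$ can also be eliminated in favor of the response. From
Eq.~(\ref{chiq}),
\begin{equation}
D(q)\equiv-q\,\frac{d\tilde\chi_c}{dq}=12.45\,\beta Z^2q^{\omega_d}.
\end{equation}
Since $1/\nu+\omega_d/2=3/2$, the leading shift becomes
\begin{equation}
\delta T_c=1.53\,V_0^2\,\frac{\partial T_c}{\partial n}\,
\tilde\chi_c\Big(\frac{4.26}{\ell}\Big)
\sqrt{\frac{\ell^3D(1/\ell)}{T_c}} .
\label{mainG}
\end{equation}
The interaction enters only through the clean critical line and the
clean response at that line. No adjustable parameter remains.

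The use of operator products at second order in a perturbation is
standard~\cite{cardy}, and bootstrap data have been used to study the
flow of the disorder strength at a critical point~\cite{komargodski}.
What we add is the shift of the critical line itself, and in particular
Eq.~(\ref{PB}), which fixes its sign and size at constant density.

\section{Universal amplitude and the unitary gas}
\label{sec:U}

The amplitude $Z$ can alternatively be related to the correlation length
of the clean gas, $\xi\propto|t|^{-\nu}$. Integrating Eq.~(\ref{chi})
over space gives
\begin{align}
\frac{\partial n}{\partial\mu}
&=\chi_0+\beta Z^2\!\int\! d^3x\,
\big[\langle\cE({\bf x})\cE(0)\rangle_{\rm conn}-x^{-2\Delta}\big]
\nonumber\\
&=\chi_0-\beta Z^2\xi^{-\omega_d}
\Big[\frac{4\pi}{\omega_d}+O(1)\Big].
\label{cusp}
\end{align}
The term $4\pi/\omega_d$ comes from $x>\xi$, where the connected
correlator decays exponentially. The region $x<\xi$ gives no such large
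term, since the poles of $\langle\cE\rangle$ and $hI$ in Eq.~(\ref{ope})
combine into $4\pi h\ln(\xi/x)$.

Write the singular part of $\beta\,\partial n/\partial\mu$ as
$A^+|t|^{-\alpha}$. The combination
$R^3=\alpha A^+|t|^{2-\alpha}\xi^3$ is universal, with
$R=0.3562(10)$~\cite{hasenbusch08}. Equation~(\ref{cusp}) and
$\alpha=-\nu\omega_d$ then give
\begin{equation}
\beta Z\,|t|\,\xi^{1/\nu}=\sqrt{\frac{R^3}{4\pi\nu}}\,
[1+O(\omega_d)]\approx0.073 .
\end{equation}
Let $t_\ell$ be the value of $|t|$ at which $\xi=\ell$ in the clean
normal gas. Equation~(\ref{muG}) becomes
\begin{equation}
\delta\mu_c\approx-0.39\,\frac{V_0^2}{t_\ell}.
\label{univ}
\end{equation}
The coefficient is the same throughout the crossover, and for any other
superfluid obeying (A) and (B). Unlike the coefficient in
Eq.~(\ref{mainG}), its quoted value omits a relative correction of order
$\omega_d\approx0.02$.

At unitarity, scale invariance gives $\partial T_c/\partial n=2T_c/3n$
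and $\xi=\xi_0(|t|/\mu_c)^{-\nu}$, where $k_F\xi_0$ is a pure number.
With the ideal Fermi gas value $\chi_F=3n/2\epsilon_F$, we find
\begin{equation}
\frac{\delta T_c}{T_c}\approx0.39\,
\frac{\tilde\chi_c(4.26/\ell)}{\chi_F}\,
\frac{V_0^2}{\mu_c\,\epsilon_F}
\Big(\frac{\ell}{\xi_0}\Big)^{1/\nu}.
\label{unitary}
\end{equation}
The unitary gas has no length other than $1/k_F$ at the transition, so
the condition $\ell\gg\xi_G$ reduces to $k_F\ell\gg1$. At fixed $V_0$
the enhancement grows as $\ell^{1.49}$, apart from the slow variation of
$\tilde\chi_c$. Equivalently, the slope $s$ is positive and decays as
$(k_F\ell)^{-1.51}$.

\section{Analytical results in the BEC limit}
\label{sec:BEC}

For $1/k_Fa_s\gg1$ the Ginzburg length is much larger than the distance
between particles, and there is a wide range $a_s\ll\ell\ll\xi_G$ that
Eq.~(\ref{main}) does not cover. We now solve this range as well.

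The gas consists of molecules of mass $M=2m$ and density $n_B=n/2$. They
repel with coupling $g_B=4\pi a_B/M$, where
$a_B\approx0.6\,a_s$~\cite{petrov}. They feel the potential $2V$, so
their disorder has amplitude $U_0=2V_0$ and strength $\kappa_B=4\kappa$.
The thermal wavelength is $\lambda_T=(2\pi/MT)^{1/2}$, and
$\xi_G\sim1/(M^2Tg_B)\gg\lambda_T$. In this section $t$ refers to the
molecular chemical potential.

Interactions matter at leading order only for the static Matsubara
component $\phi$ of the molecular field, at distances of order
$\xi_G$~\cite{baym}. For $x\ll\xi_G$ we may therefore expand
$\rho_0({\bf x})\rho_0(0)$ in local operators with the coefficients of
the ideal gas. In this expansion $\phi$ has dimension $1/2$, $g_B$ has
dimension 1, and $t$ has dimension 2. The scalars up to dimension 2 are
$1$, $t$, $|\phi|^2$ and $|\phi|^4$, apart from total derivatives. We
define the composite operators by dimensional regularization. The
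operator $|\phi|^4$ is the term without contractions and has unit
coefficient. The average $\langle|\phi|^2\rangle$ differs from $n_B$
only by a function regular in $t$. Equation~(\ref{p1}) thus becomes
\begin{equation}
p_1=c_0+c_1t+c_2n_B+\frac{\beta\kappa_B}2
\big[\langle|\phi|^4\rangle-\langle|\phi|^2\rangle^2\big].
\label{opeB}
\end{equation}
Up to logarithms, the neglected contributions to $\delta n_c$ are of
relative order $\ell/\xi_G$, $a_B/\lambda_T$ and $a_s/\ell$.

We fix $c_1$ by evaluating both sides in the ideal gas. Its pressure is
$T\lambda_T^{-3}\sum_{j\ge1}j^{-5/2}e^{j\beta t}$, where the $j$th term
describes closed Brownian paths of duration $j\beta$. Two points of such
a path, separated by a fraction $v$ of its duration, have a Gaussian
relative position with variance $j\beta v(1-v)/M$ per component. The
second-order term in the potential therefore multiplies the $j$th term
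by
\begin{equation}
\frac{(j\beta U_0)^2}2\int_0^1\!\frac{dv}{[1+4jw\,v(1-v)]^{3/2}}
=\frac{(j\beta U_0)^2}{2(1+jw)},
\end{equation}
where $w=\lambda_T^2/8\pi\ell^2$. Summing over $j$ and separating the
density, we have
\begin{equation}
p_1^{\rm id}=\frac{\beta U_0^2}{2w}\Big[n_B-\frac1{\lambda_T^3}
\sum_{j\ge1}\frac{j^{-3/2}\,e^{j\beta t}}{1+jw}\Big].
\end{equation}
The remaining sum has a finite derivative at $t=0$. Using
$U_0^2=8\kappa_Bw^{3/2}/\lambda_T^3$, its contribution linear in $t$ is
$-{\cal N}G(w)\,t$, where
\begin{equation}
{\cal N}=\frac{\kappa_BM^3T}{4\pi^2},\qquad
G(w)=\frac2\pi\sum_{j\ge1}\frac{\sqrt{w/j}}{1+jw}.
\end{equation}
On the right side of Eq.~(\ref{opeB}), the ideal gas has
$\langle|\phi|^2\rangle=-(MT/2\pi)\sqrt{-2Mt}$ and
$\langle|\phi|^4\rangle=2\langle|\phi|^2\rangle^2$. The last term then
equals $-{\cal N}t$, and matching gives
\begin{equation}
c_1={\cal N}\,[1-G(w)].
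\end{equation}

In the interacting gas, the last term of Eq.~(\ref{opeB}) must be
evaluated at the XY transition. The critical value of
$\langle|\phi|^2\rangle$ is fixed by the known shift of the clean
critical temperature, $\Delta T_c/T_c=c\,a_Bn_B^{1/3}$, with
$c=1.32(2)$~\cite{arnold}:
\begin{equation}
\langle|\phi|^2\rangle_c=-\frac32\,c\,a_Bn_B^{4/3}
=-\frac{3c\,\zeta(3/2)^{4/3}}{32\pi^3}\,M^3T^2g_B .
\label{phi2}
\end{equation}
The square $\langle|\phi|^2\rangle^2$ is linear in
$\langle|\phi|^2\rangle-\langle|\phi|^2\rangle_c$ up to $O(t^2)$, with a
coefficient of order $g_B$. It therefore does not contribute to
$\delta n_c$ at leading order. The quartic average is
$\langle|\phi|^4\rangle=-2\,\partial p_\phi/\partial g_B$, where
$p_\phi$ is the pressure of the static field. Applying
Eq.~(\ref{pippard}) to a change of $g_B$, we see that its coefficient of
$t$ is $-2\,\partial\langle|\phi|^2\rangle_c/\partial g_B$. The last
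term of Eq.~(\ref{opeB}) thus adds ${\cal N}K$ to the coefficient of
$t$, with
\begin{equation}
K=\frac{3c\,\zeta(3/2)^{4/3}}{8\pi}=0.567(9).
\end{equation}

By Eq.~(\ref{pippard}), the critical density of molecules shifts by
${\cal N}[1+K-G(w)]$. The relative shift of $T_c$ is $-2/3n_B$ times
this amount. In terms of $\eta$, and with $T_c=0.218\,\epsilon_F$,
\begin{equation}
s=12\pi^2\,\frac{T_c}{\epsilon_F}\,\big[G(w)-1-K\big],\qquad
w=\frac{1.147}{(k_F\ell)^2}.
\label{bec}
\end{equation}
If critical fluctuations are dropped ($K=0$) and $\ell\ll\lambda_T$
($G=0$), this reduces to $s=-25.8$, the result of
Refs.~\cite{lopatin,han}.

The function $G$ is monotonic. Indeed,
$G=(2/\pi)\sum_jwF(jw)$ with $F(y)=y^{-1/2}/(1+y)$, and $F$ is the
Laplace transform of a positive function. Each exponential $e^{-yv}$ in
that representation contributes $w/(e^{wv}-1)$, which decreases with
$w$. Hence $G$ falls from $2$ at $w=0$ to zero at $w=\infty$. Since
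$0<1+K<2$, the slope has exactly one zero.

To locate it, we use the small-$w$ expansion that follows from the
Mellin transform of the sum,
\begin{equation}
G(w)\sim2+\frac{2\sqrt w}\pi\sum_{r\ge0}(-w)^r\,
\zeta\big(\tfrac12-r\big).
\end{equation}
Equation~(\ref{bec}) then reads
\begin{equation}
\frac{s}{25.8}=0.433-\frac{2\sqrt w}\pi
\big(1.460-0.208\,w+0.025\,w^2+\dots\big),
\end{equation}
which vanishes at $w=0.23$. The corresponding correlation length is
\begin{equation}
\ell_0=0.41\,\lambda_T,\qquad k_F\ell_0=2.23(5),
\end{equation}
where the uncertainty comes from $c$. Disorder lowers $T_c$ for
$\ell<\ell_0$ and raises it for $\ell>\ell_0$. For
$\lambda_T\ll\ell\ll\xi_G$ the slope approaches $s=11.2(2)$.

This plateau can be compared with Sec.~\ref{sec:Tc}. At $\ell\sim\xi_G$
we have $\tilde\chi_c\sim1/g_B$ and $t_\ell\sim1/M\xi_G^2$ for the
molecules. Equations~(\ref{mun}) and (\ref{univ}) then give
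$\delta n_c\sim-\kappa_BM^3T$. The two calculations thus agree in sign
and order of magnitude where their ranges meet. We have not computed the
crossover function between them.

\section{Range of validity and other random potentials}
\label{sec:range}

Our results concern the initial slope of $T_c$. For $\ell\gg\xi_G$ the
only dimensionless measure of disorder in the critical theory is
$\beta ZV_0\ell^{1/\nu}\sim V_0/t_\ell$, so the linear term dominates
for $V_0\ll t_\ell$. In the range of Sec.~\ref{sec:BEC},
Eq.~(\ref{opeB}) shows that disorder competes with the repulsion, and
the condition is $\kappa_B\ll g_BT$. For $V_0\gg t_\ell$ one expects the
percolation picture of Ref.~\cite{pilati} to take over. We make no claim
about that regime, nor about $k_F\ell\lesssim1$ at unitarity.

In the BCS limit, $\xi_G$ is exponentially large. Equation~(\ref{main})
still holds, but only for extremely smooth potentials. Between the BCS
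coherence length and $\xi_G$, the mean-field enhancement proportional to
$V_0^2\ell^2$ applies instead~\cite{larkin}. It corresponds to the
Gaussian value $\Delta=1$ in Eq.~(\ref{B}). Neither result conflicts
with Anderson's theorem, because the order parameter is not uniform.

To second order in the amplitude, only the covariance enters
Eq.~(\ref{p1}). Purely repulsive weak impurities and a potential with
both wells and barriers therefore give the same leading shift if they
have the same $W$. The differences between them emphasized in
Ref.~\cite{han} can first appear through the third cumulant. Laser
speckle needs one further qualification. Its covariance can have an
algebraic tail, which may make disorder relevant~\cite{weinrib} and
invalidate Eq.~(\ref{scaling}). The integral $J_\Delta$ still converges
if the tail decays faster than $x^{-1/\nu}$. We expect
Eq.~(\ref{main}) to remain the leading term in that case, but we have
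derived it only for rapidly decaying correlations.

\section{Conclusions}
\label{sec:end}

We have obtained the leading shift of the superfluid critical
temperature by weak smooth disorder at arbitrary interaction strength.
The shift is positive and scales as $V_0^2\ell^{1/\nu}$ times the
critical density response, with a prefactor set by the three-point
coefficient of the XY energy operator. At unitarity this law applies
whenever $k_F\ell\gg1$, and it can be tested by measuring the static
response of the clean gas and the shift of $T_c$ separately. In the BEC
limit, where disorder was thought to be most harmful, the shift is
already positive at $k_F\ell\approx2.2$. Whether weak disorder helps or
hinders superfluidity thus depends on its correlation length as well as
on the position in the crossover.

\end{document}
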